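\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\let\mc\mathcal
\let\on\operatorname
\let\der\partial
\let\ox\otimes
\let\la\lambda
\let\al\alpha
\let\om\omega
\let\ka\kappa
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\VV{{\mathbb V}}
\def\B{{\mc B}}
\def\O{{\mc O}}
\def\H{{\mc H}}
\def\L{{\mc L}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\l{{\mathfrak l}}
\def\z{{\mathfrak z}}
\def\slt{{\mathfrak{sl}_2}}
\def\ii{{\mathrm i}}
\def\ad{\on{ad}}
\def\gr{\on{gr}}
\def\rad{\on{rad}}
\def\tr{\on{tr}}
\def\Cov{\on{Cov}}
\def\Wr{\on{Wr}}
\def\Op{\on{Op}}
\def\bh{{\mathbf h}}
\def\be{{\mathbf e}}

\begin{document}

\title[Dynamical Bethe algebras and opers]
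{Dynamical Bethe algebras in genus one\\ and functions on opers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Commuting differential operators, KZB operators, opers, Weyl group, Bethe ansatz, theta-polynomials, quasi-polynomials}
\subjclass[2020]{17B80, 81R12, 17B67}

\begin{abstract}
Let $V$ be a tensor product of irreducible finite-dimensional modules over a simple Lie algebra. The dynamical Bethe algebra $\B$, elliptic or trigonometric, is a commutative algebra of differential operators on $V[0]$-valued functions on the Cartan subalgebra. We prove that $\B$ is the algebra of functions on the scheme of opers with trivial local monodromy on a curve of genus one. These opers are in bijection with the Weyl group invariant eigenfunctions of $\B$ up to scalars. No genericity assumptions are needed. For $\slt$ we deduce the elliptic version, with arbitrary highest weights, of the correspondence of Slinkin, Thompson and Varchenko between eigenfunctions and pairs of quasi-polynomials.
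\end{abstract}

\maketitle

{\small\tableofcontents\par}

\section{Introduction}

Suppose that a commutative algebra $\B$ of Hamiltonians acts on a space $E$. Its spectral problem has a particularly complete solution when $\B$ is the algebra $\O(Y)$ of functions on an explicit scheme $Y$ and $E$ is the regular representation. Slinkin, Thompson and Varchenko \cite{STV} call such a description a geometrization of the model.

For the Gaudin models on the projective line, $E$ is finite-dimensional and geometrizations are known. Mukhin, Tarasov and Varchenko \cite{MTV1,MTV2} found them in type $A$. Feigin, Frenkel and Rybnikov \cite{FFR} and Rybnikov \cite{Ry} treated all simple Lie algebras, in terms of opers with trivial monodromy. Ilin, Kamnitzer and Rybnikov \cite{IKR} proved that the trigonometric Gaudin algebras with generic parameters have a cyclic vector.

In genus one the Hamiltonians are differential operators on functions with values in the zero weight subspace $V[0]$ of a tensor product $V$. The paper \cite{STV} studies the trigonometric $\slt$ operators of Rubtsov, Silantyev and Talalaev \cite{RST}. For $V=(\C^2)^{\ox 2m}$ and $\mu\notin\Z$, it geometrizes certain finite-dimensional invariant subspaces $E[\mu]$ by pairs of quasi-polynomials with a given Wronskian. It also identifies the Weyl involution with the transposition of a pair. Its authors ask for an elliptic version, and point out that analogs of $E[\mu]$ are not apparent there. Two partial results are known in the elliptic $\slt$ case. Thompson and Varchenko \cite{ThV} matched Bethe eigenfunctions with pairs of theta-polynomials under genericity assumptions. Chou, Wang and Wu \cite{CWW} proved that the second order equations with prescribed apparent singularities form a reduced curve.

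\smallskip
We solve the elliptic and trigonometric problems together, for every simple Lie algebra $\g$. Let $r$ be the rank, $\h$ a Cartan subalgebra, and $W$ the Weyl group. Let $V$ be a tensor product of $n$ irreducible finite-dimensional modules with $N=\dim V[0]>0$. Attach the factors to distinct points $z_1,\dots,z_n$ of an elliptic curve, or of the smooth part of a nodal cubic. The center of the affine Lie algebra at the critical level produces a commutative algebra $\B$ of differential operators on $V[0]$-valued functions on $\h$. It contains operators $C_1,\dots,C_r$ whose symbols are the basic $W$-invariants. For $c\in\C^r$, let $E_c$ be the space of solutions of $C_j\Psi=c_j\Psi$, $j=1,\dots,r$.

Let $X$ be the scheme of opers on the curve that have, at each $z_s$, trivial local monodromy and the exponents prescribed by the $s$-th factor. The constant terms of the coefficients of an oper define a map $X\to\C^r$, with fibers $X_c$. We prove the following for all highest weights, all distinct points $z_s$, and all $c$.
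\begin{enumerate}
\item The algebra $\B$ is isomorphic to $\O(X)$. The scheme $X$ is reduced, and it is finite and flat of degree $N$ over $\C^r$ (Theorem \ref{thm alg}).
\item All functions in $E_c$ are meromorphic on $\h$. The $W$-anti-invariant ones form the regular representation of $\O(X_c)$, and the $W$-invariant ones form its dual (Theorem \ref{thm mod}).
\item Every point of $X$ corresponds to exactly one $W$-invariant eigenfunction of $\B$, up to a scalar (Corollary \ref{cor bij}).
\end{enumerate}

For $\g=\slt$ the algebra $\B$ is the one studied in \cite{STV,ThV}. In the elliptic case we show that, for all but finitely many $c$, the space $E_c$ is geometrized by ordered pairs of theta-polynomials, and the Weyl involution is the transposition (Theorem \ref{thm pairs}). In the trigonometric case the same theorem gives the geometrization of $E[\mu]$ from \cite{STV}, now for arbitrary highest weights. The values $\mu\in\Z$, excluded in \cite{STV}, are covered by (2). We also find the dimensions of all joint eigenspaces of the elliptic $\slt$ model (Theorem \ref{thm res}). The dimension is $3$ if the oper has scalar monodromy, and $2$ otherwise. This shows that invariants and anti-invariants cannot be interchanged in (2) and (3).

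\smallskip
The construction of $\B$ goes back to \cite{BD,ER,FW,KT}; we use it with a kernel that appears in \cite{CEE}. The proof examines the model at the origin of $\h$, where its coefficients are singular. There a filtration reduces the problem to the cyclicity theorem of \cite{FFR} and to Kostant's theorem on covariants \cite{Ko}. The filtration of the equations of opers is taken from \cite{FFR}; for $\slt$ it is also used in \cite{CWW}. The symbols that occur generate the big algebras of Hausel \cite{Ha}. For earlier results on the meromorphy of eigenfunctions of elliptic Calogero--Moser operators, see \cite{FV2,CEO}.

Some questions are not treated. In higher rank we do not compute the multipliers of eigenfunctions, and we do not compare $\B$ with the algebra of \cite{RST}. We also leave aside colliding points and the auxiliary models on nonzero weight subspaces, both of which appear in \cite{STV}.

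\smallskip
Section \ref{sec op} introduces $X$, and Section \ref{sec model} introduces $\B$. Section \ref{sec eig} studies the spaces $E_c$. Statements (1)--(3) are proved in Section \ref{sec iso}. Sections \ref{sec sl2} and \ref{sec pairs} are devoted to $\slt$.

\section{Opers in genus one}\label{sec op}

\subsection{Notation}
Let $G$ be the adjoint group of $\g$, and let $d_1=2,\dots,d_r$ be the degrees of the basic invariants. An invariant form $(\,,\,)$ identifies $\g^*$ with $\g$. Fix irreducible finite-dimensional $\g$-modules $L_1,\dots,L_n$ and put
\[
L=L_1\ox\dots\ox L_n,\qquad V=L^*,\qquad N=\dim V[0].
\]
We assume that $N>0$. Then $G$ acts on $V$, and $W$ acts on $V[0]$.

In the \emph{elliptic case} let $q=e^{2\pi\ii\tau}$, $\on{Im}\tau>0$, and $\Gamma=\Z+\tau\Z$. In the \emph{trigonometric case} let $q=0$ and $\Gamma=\Z$. Set
\begin{gather*}
\theta(u)=\frac{\sin\pi u}{\pi}\prod_{k\geq1}\frac{(1-q^ke^{2\pi\ii u})(1-q^ke^{-2\pi\ii u})}{(1-q^k)^2},\qquad
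\rho=\frac{\theta'}{\theta},\qquad
\ka(u,y)=\frac{\theta(u+y)}{\theta(u)\theta(y)},\\
\ka_k(u,y)=\frac{(-\der_u)^{k-1}}{(k-1)!}\Big(\ka(u,y)-\frac1y\Big),\qquad \rho_k(u)=\ka_k(u,0),\qquad k\geq1.
\end{gather*}
The function $\ka_k$ is holomorphic in $y$ outside $\Gamma-\{0\}$, and its polar part at $u=0$ is $u^{-k}$. We have $\rho_1=\rho$.

Fix $z_1,\dots,z_n\in\C$, distinct modulo $\Gamma$. Let $R$ be the space of functions
\[
c+\sum_{s,k}a_{s,k}\,\rho_k(u-z_s),\qquad \sum_s a_{s,1}=0.
\]
We call $c$ the \emph{constant term}. For $q\ne0$, these are the elliptic functions with poles only at the $z_s$. For $q=0$, they are the rational functions of $x=e^{-2\pi\ii u}$ with poles only at $x_s=e^{-2\pi\ii z_s}$ that take the same value $c$ at $x=0$ and $x=\infty$.

\subsection{Center at the critical level}
Let $\VV_s$ be the Weyl module of critical level over the affine Lie algebra, induced from $L_s$. It is graded by $\deg L_s=0$ and $\deg at^{-k}=k$ for $a\in\g$.

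In a coordinate $t$, an oper for the Langlands dual Lie algebra has a canonical form with $r$ coefficients $v_1(t),\dots,v_r(t)$. We identify the oper with this collection. For $\slt$ it is the operator $\der_t^2-v(t)$.

By the Feigin--Frenkel theorem \cite{FF}, \cite[Chapters 3, 4]{Fr}, there are elements $S_j\in\mc U(t^{-1}\g[t^{-1}])$ of degree $d_j$ whose fields $S_j(t)=\sum_kS_{j,k}t^{-k}$ have central coefficients. The assignment $S_j(t)\mapsto v_j(t)$ identifies the center with functions on opers on the punctured disc. Modulo the ideal generated by $t^{-2}\g[t^{-1}]$, the $S_j$ become free generators $P_j$ of $(S\g)^\g=\C[\g]^G$.

The element $S_{j,k}$ has degree $d_j-k$, so it kills $\VV_s$ if $k>d_j$. Put $Z=\C[S_{j,k}:k\leq d_j]$. Let $I_s\subset Z$ be the annihilator of $\VV_s$. It is a homogeneous ideal.

\begin{thm}[{\cite[Theorem 1]{FG}}]
The ideal $I_s$ defines the reduced scheme $\Op_s$ of opers on the punctured disc that have a regular singularity with the residue determined by the highest weight of $L_s$, and trivial monodromy.
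\end{thm}

For $\slt$ and the highest weight $m_s$, the equations of $\Op_s$ say that $v=\frac{m_s(m_s+2)}4t^{-2}+\cdots$ and that the coefficient of the logarithm in the Frobenius solution vanishes.

\subsection{Shift of argument and covariants}
For $p\in\g$, consider the quotient of $\VV_s$ by the vectors $(at^{-1}-(a,p))w$ and $at^{-k}w$, $k\geq2$. It is identified with $L_s$. We write $w(p)\in L_s$ for the image of $w$. An element $\zeta\in Z$ acts on the quotient by an operator $\zeta(p)$, polynomial and equivariant in $p$. These operators form the image of the quantum shift of argument subalgebra \cite{FFT}.

On the quotient, the field of a monomial $(a_1t^{-k_1})\cdots(a_lt^{-k_l})$ acts as the product, in reverse order, of the operators $\der_t^{k_i-1}\big((a_i,p)+a_i/t\big)/(k_i-1)!$. A factor with $k_i\geq2$ is divisible by $t^{-2}$. Hence
\begin{equation}\label{symb}
S_{j,k}(p)=0\quad(k<0),\qquad S_{j,0}(p)=P_j(p),\qquad S_{j,1}(p)=dP_j(p)\in\g .
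\end{equation}
Let $A_s$ be the quotient of $Z$ by $I_s$ and all $S_{j,k}$ with $k\leq0$.

\begin{thm}[{\cite[Theorems A, B and the proof of Corollary 2]{FFR}}]\label{thm FFR}
The algebra $A_s$ is Gorenstein. If $p$ is regular nilpotent, then $\zeta\mapsto\zeta(p)$ makes $L_s$ a free $A_s$-module of rank one. For generic $p$, the operators $\zeta(p)$ are simultaneously diagonalizable.
\end{thm}

For a finite-dimensional $G$-module $L'$, let $\Cov(L')$ be the space of equivariant polynomial maps $\g\to L'$. Let $\z(p)$ be the centralizer of $p$ in $\g$.

\begin{thm}[\cite{Ko}]\label{thm Ko}
The $\C[P_1,\dots,P_r]$-module $\Cov(L')$ is free of rank $\dim L'[0]$. For regular $p$, the values at $p$ of a basis of this module form a basis of $(L')^{\z(p)}$, and the $dP_j(p)$ form a basis of $\z(p)$.
\end{thm}

Put $\VV=\ox_s\VV_s$, $\mathbf Z=Z^{\ox n}$ and $A=\ox_sA_s$. A superscript $(s)$ indicates the $s$-th factor. The notation $w(p)\in L$ and $\zeta(p)\in\on{End}L$ extends to $w\in\VV$ and $\zeta\in\mathbf Z$. Let $J\subset A$ be the ideal generated by the sums $\sum_sS^{(s)}_{j,1}$, $j=1,\dots,r$.

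\begin{lem}\label{lem AJ}
Let $p$ be regular nilpotent, and let $A$ act on $V$ by the transposed operators. Then the $A$-modules $L^{\z(p)}$ and $V^{\z(p)}$ are isomorphic to $(A/J)^*$. In particular, $\dim A/J=N$.
\end{lem}

\begin{proof}
By Theorem \ref{thm FFR}, both $L$ and $V$ are isomorphic to $A^*\cong A$. By \eqref{symb} and Theorem \ref{thm Ko}, the generators of $J$ act as a basis of $\z(p)$. The subspace of $A^*$ killed by $J$ is $(A/J)^*$.
\end{proof}

\subsection{Scheme $X$}
Let $X$ be the scheme of collections
\begin{equation}\label{v}
v_j(u)=C_j+\sum_{s=1}^n\sum_{k=1}^{d_j}v^{(s)}_{j,k}\,\rho_k(u-z_s)\ \in R,\qquad j=1,\dots,r,
\end{equation}
whose Laurent expansion in $t=u-z_s$ lies in $\Op_s$ for every $s$. Put $\O=\O(X)$. Sending $S^{(s)}_j(t)$ to the expansion of $v_j$ at $z_s$ defines a surjection $\mathbf Z\to\O$. For $c\in\C^r$, let $X_c\subset X$ be the subscheme given by $C_j=c_j$, $j=1,\dots,r$.

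Filter $\O$ by assigning the degree $d_j$ to $C_j$ and the degree $d_j-k$ to $v^{(s)}_{j,k}$. The generators of degree zero are constants, because the residues are fixed.

\begin{lem}\label{lem up}
The algebra $\gr\O$ is generated by $N$ elements as a $\C[C_1,\dots,C_r]$-module.
\end{lem}

\begin{proof}
The image of $S^{(s)}_{j,k}$ in $\O$ is $v^{(s)}_{j,k}$ if $k>0$. If $k\leq0$, the image is $\delta_{k,0}C_j$ plus a combination of generators of degree less than $d_j$. So we obtain a graded surjection $\mathbf Z\to\gr\O$. It sends $S^{(s)}_{j,0}$ to $C_j$. It kills the $S^{(s)}_{j,k}$ with $k<0$, the homogeneous ideals $I_s$, and the sums $\sum_sS^{(s)}_{j,1}$. Therefore $\gr\O/(C_1,\dots,C_r)$ is a quotient of $A/J$. Now apply Lemma \ref{lem AJ} and the graded Nakayama lemma.
\end{proof}

\section{Dynamical Gaudin model}\label{sec model}

\subsection{Lie algebroid}
Let $U\subset\g$ be the set of all $\xi$ such that no eigenvalue of $\ad\xi$ lies in $\Gamma-\{0\}$. Let $\H$ be the sheaf of holomorphic functions on $U$.

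Consider operators $\ell=\der_\eta+a(u,\xi)$. Here $\der_\eta$ is a local holomorphic vector field on $U$. The function $a$ is $\g$-valued, holomorphic in $\xi$, and meromorphic and $1$-periodic in $u$, with poles of bounded order only at the sets $z_s+\Gamma$. Let $\L$ be the sheaf of those $\ell$ for which the shift $u\mapsto u+\tau$ acts as conjugation by $e^{2\pi\ii\xi}$, that is,
\begin{equation}\label{quasi}
a(u+\tau)=e^{2\pi\ii\ad\xi}\,a(u)-\frac{e^{2\pi\ii\ad\xi}-1}{\ad\xi}\,\eta .
\end{equation}
For $q=0$, we require $a$ to be holomorphic at $x=0,\infty$, and we replace $a(u+\tau)$ and $a(u)$ in \eqref{quasi} by $a(+\ii\infty)$ and $a(-\ii\infty)$. The sheaf $\L$ is closed under commutators. For $b\in\g$ put
\[
\ell_0(b)=\der_{[\xi,b]}+b,\qquad \ell_{s,k}(b)=\delta_{k,1}\der_b+\ka_k(u-z_s,-\ad\xi)\,b .
\]
Let $\ell$ act on $\H\ox\VV$ as the sum of $\der_\eta$ and of the Laurent expansions of $a$ at $z_1,\dots,z_n$.

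\begin{lem}
As $b$ runs over a basis of $\g$, the operators $\ell_0(b)$ and $\ell_{s,k}(b)$ form an $\H$-basis of $\L$. The action of $\L$ on $\H\ox\VV$ respects commutators.
\end{lem}

\begin{proof}
These operators lie in $\L$, because $\ka(u+\tau,y)=e^{-2\pi\ii y}\ka(u,y)$. For $q=0$ use $\ka(+\ii\infty,y)=e^{-2\pi\ii y}\ka(-\ii\infty,y)$. The $\ell_{s,k}(b)$ realize all polar parts. If $a$ has no poles, then $a$ does not depend on $u$. For $q\ne0$ this follows from its Fourier expansion and the definition of $U$, and for $q=0$ from Liouville's theorem. Then \eqref{quasi} gives $\eta=[\xi,a]$. This proves the first claim.

The central term in a commutator is proportional to $\sum_s\on{Res}_{z_s}(\der_ua,a')\,du$. By \eqref{quasi}, the shift by $\tau$ changes $(\der_ua,a')$ by the derivative of a $1$-periodic function. So the integral over the boundary of a period parallelogram vanishes. For $q=0$, integrate over a vertical strip and use $\der_ua(\pm\ii\infty)=0$.
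\end{proof}

\subsection{Blocks}
A \emph{block} is a local $\H$-linear map $\phi:\H\ox\VV\to\H$ such that
\begin{equation}\label{ward}
\phi(\ell w)=\der_\eta\,\phi(w)\qquad\text{for all }\ \ell=\der_\eta+a\in\L .
\end{equation}
Its restriction to $L\subset\VV$ is a $V$-valued function $F(\xi)$. Condition \eqref{ward} for the operators $\ell_0(b)$ says that $F$ is \emph{equivariant}: $\der_{[b,\xi]}F=bF$.

\begin{lem}\label{lem block}
Every local equivariant function $F$ comes from a unique block $\phi$. We have $\phi(w)=D_wF$, where $D_w$ is a differential operator with coefficients holomorphic on $U$, and the map $w\mapsto D_w$ is $G$-equivariant. If $w\in\VV$ has degree $d$, then $D_w$ has order at most $d$, and its symbol of order $d$ is $w(p)$.
\end{lem}

\begin{proof}
The operator $\ell_{s,k}(b)$ acts as $(bt^{-k})^{(s)}$ plus terms that do not raise the degree. By the PBW theorem, the symmetrized monomials in the $\ell_{s,k}(b)$, applied to a basis of $L$, form an $\H$-basis of $\H\ox\VV$. The same monomials span the $\L$-module induced from the module $\H\ox L$ over the subalgebroid spanned by the $\ell_0(b)$. Hence $\H\ox\VV$ is this induced module, and the first claim is Frobenius reciprocity.

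By \eqref{ward}, the value of $\phi$ on the symmetrization of $\ell_{s_1,k_1}(b_1)\cdots\ell_{s_l,k_l}(b_l)v$ is $\der_{b_1}\cdots\der_{b_l}\langle F,v\rangle$ if all $k_i=1$, and is zero otherwise. Define $D_w$ by this rule, for arbitrary $F$. The remaining claims follow.
\end{proof}

For $\zeta\in\mathbf Z$, define an operator $D_\zeta$ on $V$-valued functions by $\langle D_\zeta F,v\rangle=D_{\zeta v}F$, $v\in L$. It is $G$-invariant. For homogeneous $\zeta$, it has order at most $\deg\zeta$, and its symbol of that order is the transpose of $\zeta(p)$. If $\phi$ is the block of $F$, then $\phi\circ\zeta$ is the block of $D_\zeta F$. Thus $\mathbf Z$ acts on equivariant functions.

\subsection{Dynamical Bethe algebra}
Let $\h^\circ$ be the set of $\la\in\h$ with $\al(\la)\notin\Gamma$ for all roots $\al$. Near a point of $\h^\circ$, restriction to $\h$ identifies equivariant functions with $V[0]$-valued functions. So a $G$-invariant differential operator $D$ on $U$ has a \emph{radial part} $\rad D$, which is a $W$-invariant operator on $\h^\circ$. We use three standard properties.
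\begin{enumerate}
\item[(R1)] The symbol of $\rad D$ is the restriction of the symbol of $D$ to $p\in\h$.
\item[(R2)] If $D$ has order at most $d$, then each coefficient of $\rad D$ at a derivative of order $i$ is a sum of holomorphic functions on $\h\cap U$ divided by products of at most $d-i$ roots.
\item[(R3)] We have $\rad D=0$ if and only if $D$ kills all equivariant germs at $0$.
\end{enumerate}
The first two follow by eliminating transversal derivatives with $\der_{e_\al}=\al(\la)^{-1}\der_{[\la,e_\al]}$. For the third, note that an equivariant germ at a point of $\h$ is determined by its restriction to $\h$. Also, by Theorem \ref{thm Ko}, the elements of $\Cov(V)$ realize all finite jets at a point of $\h^\circ$.

Put
\[
\Pi(\la)=\prod_{\al>0}\theta(\al(\la)),\qquad B_\zeta=\Pi\cdot\rad D_\zeta\cdot\Pi^{-1}.
\]
The \emph{dynamical Bethe algebra} is the commutative algebra $\B=\{B_\zeta\mid\zeta\in\mathbf Z\}$.

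\begin{lem}\label{lem glob}
The map $\zeta\mapsto B_\zeta$ factors through a surjective homomorphism $\iota:\O\to\B$.
\end{lem}

\begin{proof}
The ideals $I_s$ kill $\VV$. It remains to show that the coefficients of the $n$ series $S^{(s)}_j(t)$, acting on equivariant functions, satisfy the linear relations that hold among the Laurent coefficients of a function \eqref{v}.

Let $q\ne0$. Let $\phi$ be a block near $0$, and let $\phi_0\in\VV^*$ be its value at $\xi=0$. Every element of $\g\ox R$ is the value at $\xi=0$ of a section of $\L$ with $\eta(0)=0$. So $\phi_0$ is $\g\ox R$-invariant, that is, it is a conformal block on the elliptic curve. By \cite[Sections 9.3, 10.1]{FB}, for every $w\in\VV$ the series $\phi_0(S_j^{(s)}(t)w)$ are the expansions at the points $z_s$ of one elliptic function in $R$.

Hence $\phi_0\circ\zeta=0$ for each of our linear relations $\zeta$. A block that vanishes at $\xi=0$ is zero, since the Taylor coefficients of its function are among its values at $\xi=0$. So $D_\zeta$ kills all equivariant germs at $0$, and $B_\zeta=0$ by (R3).

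The operators and the relations depend holomorphically on $q$, so the case $q=0$ follows by passing to the limit.
\end{proof}

We write $C_j$ and $v_j(u)$ also for their images in $\B$. By \eqref{symb}, the operator $C_j$ has order $d_j$ and the scalar symbol $P_j(p)$.

\subsection{Translations}

\begin{lem}\label{lem trans}
Let $\om\in\Gamma$, and let $\beta\in\h$ be a coweight. There is an entire invertible matrix function $\Xi(\la)$ such that the map $F(\la)\mapsto\Xi(\la)F(\la+\om\beta)$ commutes with all $\rad D_\zeta$.
\end{lem}

\begin{proof}
Along $\h^\circ$, the following combinations of basis elements of $\L$ are tangent to $\h$:
\begin{equation}\label{tang}
h,\qquad \delta_{k,1}\der_h+\rho_k(u-z_s)h,\qquad \der_u^{k-1}\ka(u-z_s,-\al(\la))\,e_\al\qquad(h\in\h).
\end{equation}
They realize all polar parts. So the identities \eqref{ward} for these operators determine $\phi|_{\h^\circ}$ from $F|_{\h^\circ}$, and thus determine the radial parts.

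The operators \eqref{tang} do not change under $\la\mapsto\la+\beta$. This settles the case $\om=1$. The shift $\la\mapsto\la+\tau\beta$ multiplies the span of the $e_\al$-valued operators by $e^{2\pi\ii\al(\beta)u}$. Conjugation by $\mathsf E=\exp\big(2\pi\ii\sum_s((z_s+t)\beta)^{(s)}\big)$ has the same effect on these operators. On the other operators, its only effect is to add a fixed multiple of $(\beta,h)$ to $\der_h+\rho(u-z_s)h$. Therefore, for a suitable constant $k$, the map $e^{k(\beta,\la)}\phi(\la+\tau\beta)\circ\mathsf E$ satisfies the same identities as $\phi$. The operator $\mathsf E$ preserves $L$ and commutes with $\mathbf Z$. This settles the case $\om=\tau$.
\end{proof}

\section{Eigenfunctions of $C_1,\dots,C_r$}\label{sec eig}

\subsection{Adjoint operators}
A dagger denotes the formal adjoint with respect to a constant volume form. The operator $D_\zeta^\dagger$ acts on $L$-valued functions, is $G$-invariant, and has the symbol $\zeta(-p)$. Let $\delta=\prod_{\al>0}\al$. Weyl's integration formula on the compact form of $\g$ gives $\rad(D^\dagger)=\delta^{-2}(\rad D)^\dagger\delta^2$. Hence
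\[
B_\zeta^\dagger=\Pi^\dagger\cdot\rad(D_\zeta^\dagger)\cdot(\Pi^\dagger)^{-1},\qquad\text{where }\ \Pi^\dagger=\delta^2/\Pi .
\]
In particular, the operators $D^\dagger_\zeta$ define an action of $\O$ on equivariant $L$-valued germs.

For $c\in\C^r$, let $E_c$ and $E_c^\dagger$ be the sheaves of holomorphic solutions on $\h^\circ$ of the systems
\[
C_j\Psi=c_j\Psi\qquad\text{and}\qquad C^\dagger_j\Phi=c_j\Phi,\qquad j=1,\dots,r .
\]

\begin{lem}\label{lem dual}
The sheaves $E_c$ and $E_c^\dagger$ are local systems of rank $N|W|$. There is a perfect pairing between them such that
\[
\langle B\Psi,\Phi\rangle=\langle\Psi,B^\dagger\Phi\rangle,\qquad \langle w\Psi,w\Phi\rangle=\on{sgn}(w)\langle\Psi,\Phi\rangle,\qquad B\in\B,\ w\in W .
\]
\end{lem}

\begin{proof}
Let $\mc D$ be the sheaf of scalar differential operators on $\h^\circ$. The algebra $\B$ acts from the right on the left $\mc D$-module $\mc N=\mc D\ox V[0]^*$. The symbols $P_j|_\h$ form a regular sequence. So the Koszul complex of the operators $C_j-c_j$ is a free resolution of $\mc N_c=\mc N/\sum_j\mc N(C_j-c_j)$, and $\mc N_c$ is a flat vector bundle of rank $N|W|$. Its dual bundle has $E_c$ as the sheaf of flat sections. Define $\mc N^\dagger_c$ in the same way.

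For a flat bundle we have $\mc Ext^r_{\mc D}(\mc N_c,\mc D)=\mc N_c^*\ox\Omega^r$, functorially \cite[Section 2.6]{HTT}. Compute the left side with the Koszul resolution, and turn it into a left module by taking formal adjoints. The result is $\mc N_c^\dagger$, with $B\in\B$ acting as $B^\dagger$. The group $W$ acts on the constant volume form by the sign character. Hence $\mc N^\dagger_c\cong\mc N_c^*\ox\on{sgn}$, which proves the lemma.
\end{proof}

For $r=1$ this pairing is the Wronskian.

\subsection{Local solutions}
Let $\la_0\in\h\cap U$ have the stabilizer $W_0\subset W$. Call a solution $\Psi$ \emph{admissible at $\la_0$} if $\Psi/\Pi$ is the restriction to $\h$ of an equivariant holomorphic germ at $\la_0$. For $E_c^\dagger$, use $\Pi^\dagger$ in place of $\Pi$. Admissible solutions are $W_0$-anti-invariant.

\begin{lem}\label{lem loc}
The following holds for both systems. Every formal equivariant solution at $\la_0$ converges. The solutions admissible at $\la_0$ form a space of dimension $N|W|/|W_0|$. All solutions have moderate growth at generic points of the hyperplanes $\al=0$.
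\end{lem}

\begin{proof}
The two systems are treated in the same way, so we consider the first one. Let $\l=\z(\la_0)$. Since $\g=\l\oplus[\g,\la_0]$, restriction to $\l$ identifies equivariant germs at $\la_0$, formal or convergent, with $\l$-equivariant germs on $\l$. On these germs $C_j$ acts by a differential operator with the symbol $P_j|_\l$.

The continuous dual of the space of formal germs is filtered by order. Its associated graded space is $(S\l\ox L)^\l$, and $C_j$ acts there by multiplication by $P_j|_\l$. By Kostant's theorem for $\l$, this space is free of rank $N$ over $(S\l)^\l$. By Chevalley's theorem, $(S\l)^\l$ is free of rank $|W|/|W_0|$ over $\C[P_1,\dots,P_r]$. So the dual is free of rank $N|W|/|W_0|$ over $\C[C_1,\dots,C_r]$. This number is therefore the dimension of the space of formal solutions.

Let $Q_1,\dots,Q_{|W|}$ be a homogeneous basis of $S\h$ over $(S\h)^W$. Let $\la_1\in\h$ be regular, and let $F=\Psi/\Pi$. Reducing modulo the equations by induction on the order, we obtain
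\[
\der_{\la_1}Q_i(\der)F=\sum_k a_{ik}\,Q_k(\der)F .
\]
By (R2), each $a_{ik}$ is a sum of holomorphic matrix functions divided by products of at most $1+\deg Q_i-\deg Q_k$ roots. On the line $\la=\la_0+t\la_1$, the vector $y$ with components $t^{\deg Q_i}Q_i(\der)F$ thus satisfies $t\,dy/dt=a(t)y$, with $a(t)$ holomorphic at $t=0$. This gives moderate growth. It also shows that a formal solution converges on this line.

By equivariance, a formal solution converges on all lines in $\l$ through $\la_0$ from a nonempty open set of directions. By Baire's theorem, its homogeneous components of degree $d$ are bounded by $K^{d+1}$ on some ball, for some $K$. By Bernstein's inequality, a bound of the same form holds on the unit ball. So the series converges.
\end{proof}

\subsection{Weyl group and monodromy}

\begin{lem}\label{lem mer}
The local systems $E_c$ and $E^\dagger_c$ are trivial, and the sections of $E_c$ are meromorphic functions on $\h$. A section of $E_c$ or $E_c^\dagger$ is $W$-anti-invariant if and only if it is admissible at $0$.
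\end{lem}

\begin{proof}
Let $\la_0$ be a generic point of the hyperplane $\al=0$. Consider the stalks of $E_c$ and $E_c^\dagger$ at a nearby point. Let $\tilde s$ be the operator of continuation along a half-turn around the hyperplane, followed by the reflection. Then $\tilde s^2$ is the local monodromy, and $\tilde s$ changes the sign of the pairing.

By Lemma \ref{lem loc}, the solutions admissible at $\la_0$ form subspaces $E_0$ and $E_0^\dagger$ of half dimension, on which $\tilde s=-1$. So these subspaces are the annihilators of each other. Hence $\tilde s=1$ on $E_c/E_0\cong(E_0^\dagger)^*$. It follows that $\tilde s^2=1$ and $E_0=\ker(\tilde s+1)$. The same holds for $E^\dagger_0$.

Every hyperplane $\al=\om$, $\om\in\Gamma$, is the translate of $\al=0$ by $\om\beta$, where $\beta$ is a coweight with $\al(\beta)=1$. By Lemma \ref{lem trans}, the solutions in $E_c$ have trivial monodromy and moderate growth along all these hyperplanes. So they are single-valued and meromorphic on $\h$. The system $E_c^\dagger$ is trivial by duality.

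Let $\Psi\in E_c$ be anti-invariant. We have just seen that it is admissible at generic points of each hyperplane $\al=0$. Let $G_1,\dots,G_N$ be a basis of $\Cov(V)$. Near $0$ we can write $\Psi/\Pi=\sum_ig_i(P)\,G_i|_\h$, where $P=(P_1,\dots,P_r)$ and the $g_i$ are meromorphic functions on $\C^r$ with poles only on the discriminant.

The function $\sum_ig_i(P)G_i$ on $\g$ is holomorphic near a generic point $\la_0$ of $\al=0$. In particular, it is holomorphic at the regular element $\la_0+\varepsilon e_\al$ for small $\varepsilon\ne0$. At that element the $G_i$ are linearly independent, and $P$ is a submersion. So the $g_i$ are holomorphic at $P(\la_0)$. Hence they have no poles near $0$, and $\Psi$ is admissible at $0$. The argument for $E_c^\dagger$ is the same.
\end{proof}

From now on $E_c$ denotes the space of global solutions. Let $E_c^+$ and $E_c^-$ be its subspaces of $W$-invariant and $W$-anti-invariant functions. All three spaces are $\B$-modules.

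\section{Isomorphisms}\label{sec iso}

\subsection{Isomorphism of algebras}
Write $\C[C]=\C[C_1,\dots,C_r]$. Let $M$ be the continuous dual of the space of formal equivariant $V$-valued germs at $0$. It is an $\O$-module, filtered by order. By Lemma \ref{lem block}, we have $\gr M=\Cov(L)$, and the class in $\gr\O$ of a homogeneous element $\zeta\in\mathbf Z$ acts by multiplication by $\zeta(p)$. In particular, $C_j$ acts as $P_j$.

By Theorem \ref{thm Ko}, the $\C[C]$-modules $\gr M$ and $M$ are free of rank $N$. Put $M^\vee=\on{Hom}_{\C[C]}(M,\C[C])$. This is a filtered $\O$-module with $\gr M^\vee=\on{Hom}_{\C[C]}(\gr M,\C[C])$.

\begin{thm}\label{thm alg}
The map $\iota:\O\to\B$ is an isomorphism. The algebra $\O$ is reduced, and it is a free $\C[C]$-module of rank $N$. The $\O$-module $M^\vee$ is free of rank one.
\end{thm}

\begin{proof}
Let $p$ be regular nilpotent. By Theorem \ref{thm Ko} and Lemma \ref{lem AJ}, evaluation at $p$ gives
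\[
\gr M/(C_1,\dots,C_r)\gr M\ \cong\ L^{\z(p)}\ \cong\ (A/J)^* .
\]
Dually, $\gr M^\vee/(C_1,\dots,C_r)\gr M^\vee\cong A/J$. This module is cyclic. By the graded Nakayama lemma, $\gr M^\vee$ is generated over $\gr\O$ by one homogeneous element. Together with Lemma \ref{lem up}, this gives surjections of $\C[C]$-modules
\[
\C[C]^N\longrightarrow\gr\O\longrightarrow\gr M^\vee\cong\C[C]^N .
\]
Their composition is a surjective endomorphism of a free module of finite rank, so both maps are isomorphisms. Lifting the generator, we obtain $\O\cong M^\vee$. In particular, $\O$ is free of rank $N$ over $\C[C]$ and acts faithfully on $M$. By (R3), the map $\iota$ is injective.

The algebra $\gr\O$ acts faithfully on $\Cov(L)$. By Theorem \ref{thm FFR}, it acts by matrix polynomials whose values at generic $p$ are diagonalizable. So $\gr\O$ has no nonzero nilpotents, and neither has $\O$.
\end{proof}

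\subsection{Isomorphism of modules}

\begin{thm}\label{thm mod}
For every $c\in\C^r$ there are isomorphisms of $\O$-modules
\[
E_c^-\cong\O(X_c),\qquad E_c^+\cong\O(X_c)^* .
\]
In particular, both spaces have dimension $N$, and the image of $\B$ in the endomorphisms of each of them is $\O(X_c)$.
\end{thm}

\begin{proof}
Let $\mathfrak m=(C_1-c_1,\dots,C_r-c_r)$. By Lemmas \ref{lem loc} and \ref{lem mer}, the space $E_c^-$ is identified with the space of formal equivariant solutions at $0$. That space is
\[
(M/\mathfrak mM)^*=M^\vee/\mathfrak mM^\vee\cong\O(X_c).
\]

Now repeat the argument for the operators $D^\dagger_\zeta$. The space $\Cov(L)$ is replaced by $\Cov(V)$, and $\zeta(p)$ is replaced by the transpose of $\zeta(-p)$. Lemma \ref{lem AJ} covers this case as well. So the anti-invariant part of $E^\dagger_c$ is also isomorphic to $\O(X_c)$. By Lemma \ref{lem dual}, its dual module is $E^+_c$.
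\end{proof}

\begin{cor}\label{cor bij}
Every local eigenfunction of $\B$ extends meromorphically to $\h$, and its eigenvalues form a point of $X$. For every $\chi\in X$ there is exactly one $W$-invariant eigenfunction with the eigenvalues $\chi$, up to a scalar.
\end{cor}

\begin{proof}
The first statement follows from Lemmas \ref{lem glob} and \ref{lem mer}. The eigenvectors in $\O(X_c)^*$ with the eigenvalues $\chi$ are the multiples of the evaluation at $\chi$.
\end{proof}

\section{The $\slt$ model}\label{sec sl2}

\subsection{$RST$-operator}
Let $\g=\slt$, with the trace form and the standard basis $e_+,e_-,h$. Let $L_s$ have the highest weight $m_s$, and put $m=\frac12\sum_sm_s$. We use the positive root $\la$ as the coordinate on $\h$, and we drop the index $j$. The Sugawara element is
\[
S=\tfrac14(ht^{-1})^2+\tfrac12(e_+t^{-1})(e_-t^{-1})+\tfrac12(e_-t^{-1})(e_+t^{-1}).
\]
Introduce the operators
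\[
\bh(u)=-2\der_\la+\sum_s\rho(u-z_s)h^{(s)},\qquad \be_\pm(u)=\sum_s\ka(u-z_s,\pm\la)\,e_\pm^{(s)} .
\]

\begin{lem}\label{lem RST}
On $V[0]$-valued functions we have $v(u)=\frac14\bh^2+\frac12(\be_+\be_-+\be_-\be_+)$ and
\begin{equation}\label{RST}
\der_u^2-v(u)=(\der_u+\bh/2)(\der_u-\bh/2)-\be_+\be_- .
\end{equation}
\end{lem}

\begin{proof}
Add a point $z_0=u$ with the trivial module. A block for $n+1$ points restricts to the block for $n$ points with the same function $F$. For $w$ in the vacuum module, let $F_w$ be the $V$-valued function $\phi(w\ox\,\cdot\,)$ on $\h^\circ$. By Lemma \ref{lem glob} for $n+1$ points, $v(u)$ sends $\theta(\la)F$ to $\theta(\la)F_S$.

The identities \eqref{ward} for the operators \eqref{tang} give
\[
F_{(\rho(t)h)w}=-\bh F_w,\qquad F_{(\ka(t,\mp\la)e_\pm)w}=-\be_\pm F_w .
\]
We have $\rho(t)=t^{-1}+\gamma t+\cdots$ for a constant $\gamma$, and $\ka(t,y)=t^{-1}+\rho(y)+\frac12\big(\frac{\theta''(y)}{\theta(y)}-\gamma\big)t+\cdots$. The level is $-2$. Therefore
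\[
F_{(ht^{-1})^2}=(\bh^2+4\gamma)F,\qquad
F_{(e_\pm t^{-1})(e_\mp t^{-1})}=\Big(\be_\pm\be_\mp-\rho(\la)\bh+\frac{\theta''(\la)}{\theta(\la)}-\gamma\Big)F .
\]
Since $\theta(\la)^{-1}\,\frac14\bh^2\,\theta(\la)=\frac14\bh^2-\rho(\la)\bh+\theta''(\la)/\theta(\la)$, the first formula follows. The identity $\ka(u,\la)\ka(u,-\la)=\rho'(\la)-\rho'(u)$ gives $[\be_+,\be_-]=-\der\bh/\der u$ on $V[0]$. This yields \eqref{RST}.
\end{proof}

The right side of \eqref{RST} is the column determinant that defines the $RST$-operator in \cite{ThV} for $q\ne0$, and in \cite{STV} for $q=0$. So $\B$ is the dynamical Bethe algebra of those papers, and $C=2\pi\ii H_0$, where $H_0$ is the KZB operator. The points denoted by $z_s$ in \cite{STV} are our $x_s$.

\subsection{Bethe ansatz and monodromy}
Put $\Theta(u)=\prod_s\theta(u-z_s)^{m_s}$. For an oper $\chi=\der_u^2-v\in X$, let $K_\chi=\Theta^{1/2}\ker(\der_u^2-v)$. This is a two-dimensional space of entire functions. The group $\Gamma$ acts on it by operators $T_\om$ of determinant $1$, generated by
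\[
T_1f=(-1)^mf(u+1),\qquad T_\tau f=(-1)^me^{\pi\ii(m\tau+2mu-\sum_sm_sz_s)}f(u+\tau).
\]
Up to signs, these are the monodromy operators of the oper. For $q=0$, omit $T_\tau$ here and below. For $q\ne0$, the entire joint eigenfunctions of $T_1$ and $T_\tau$ are the multiples of the \emph{theta-polynomials} of degree $m$,
\begin{equation}\label{f}
f(u)=e^{\pi\ii\mu u}\prod_{i=1}^m\theta(u-t_i).
\end{equation}
The eigenvalues, or \emph{multipliers}, of $f$ are $e^{\pi\ii\mu}$ and $e^{\pi\ii(\mu\tau+2\sum_it_i-\sum_sm_sz_s)}$.

The group $\Gamma$ also acts on functions of $\la$, by
\[
T_1\Psi=\Psi(\la+1),\qquad T_\tau\Psi=e^{-\pi\ii\sum_sz_sh^{(s)}}\Psi(\la+\tau).
\]
By Lemma \ref{lem RST}, these operators commute with $\B$. The Weyl involution $\sigma$ satisfies $\sigma T_\om\sigma=T_\om^{-1}$.

We use the following form of the Bethe ansatz \cite{FV1}, \cite[Section 5]{ThV}; for $q=0$ see \cite{JV,STV}. Suppose that the points $t_i$ and $z_s$ are all distinct modulo $\Gamma$, and
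\begin{equation}\label{BAE}
2\pi\ii\mu+2\sum_{j\ne i}\rho(t_i-t_j)-\sum_sm_s\rho(t_i-z_s)=0,\qquad i=1,\dots,m .
\end{equation}
Let $w_0\in V$ be the product of the highest weight vectors. Then
\[
\Psi_f=e^{\pi\ii\mu\la}\,\be_-(t_1)\cdots\be_-(t_m)\,w_0
\]
is an eigenfunction of $\B$, and its oper annihilates $f\Theta^{-1/2}$, where $f$ is given by \eqref{f}. The formula for $\Psi_f$ shows that it has the same multipliers as $f$.

Let $\tr_\om(\chi)$ be the trace of $T_\om$ on $K_\chi$. This is a holomorphic function on $X$, so it defines an element of each algebra $\O(X_c)$. Call $\chi$ \emph{resonant} if $\tr_\om(\chi)=\pm2$ for all $\om\in\Gamma$.

\begin{lem}\label{lem tr}
For all $c$ and $\om$ we have $T_\om+T_\om^{-1}=\tr_\om$ on $E_c$. If $q\ne0$, there are only finitely many resonant opers in $X$. If $q=0$ and $c=-\pi^2\mu^2$, the points of $X_c$ are resonant exactly when $\mu\in\Z$.
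\end{lem}

\begin{proof}
We first show that $E_c$ has a basis of functions $\Psi_f$ when $|c|$ is large. Choose integers $0\leq k_s\leq m_s$ with $\sum_sk_s=m$. Look for solutions of \eqref{BAE} in which $k_s$ of the $t_i$ have the form $z_s+\xi_{s,i}/(2\pi\ii\mu)$.

As $\mu\to\infty$, the equations turn into the condition that $\mathsf P=\prod_i(\xi-\xi_{s,i})$ satisfies
\[
\xi\mathsf P''+(\xi-m_s)\mathsf P'-k_s\mathsf P=0 .
\]
This is an invertible triangular linear system for the coefficients of the monic polynomial $\mathsf P$. Its solution has $\mathsf P(0)\ne0$, because $k_s\leq m_s$, and therefore has simple roots. By the implicit function theorem, \eqref{BAE} has a solution that is holomorphic at $\mu=\infty$.

For this solution, the eigenvalue of $C$ is $-\pi^2\mu^2+O(\mu)$. Moreover, $\mu^{-m}e^{-\pi\ii\mu\la}\Psi_f$ tends locally uniformly to a nonzero multiple of $\prod_s(e_-^{(s)})^{k_s}w_0$. These $N$ vectors form a basis of $V[0]$. For each choice of the $k_s$, a large value $c$ is attained at two values $\mu\sim\pm\sqrt{-c}/\pi$. The Cauchy data $(\Psi_f,\Psi_f'/\sqrt c\,)$ of the resulting $2N$ functions at a fixed point are linearly independent for large $|c|$. So these functions form a basis of $E_c$.

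The identity $T_\om+T_\om^{-1}=\tr_\om$ holds on each $\Psi_f$, and hence on $E_c$ for large $|c|$. The spaces $E_c$ form a holomorphic vector bundle over $\C$, and both sides are holomorphic endomorphisms of it. So the identity holds for all $c$.

Let $q\ne0$. For large $|c|$, every point of $X_c$ is the oper of one of the functions $\Psi_f$ above. The multipliers $e^{\pi\ii\mu}$ and $e^{\pi\ii\mu\tau+O(1)}$ cannot both be $\pm1$. So the resonant opers form a compact analytic subset of the affine curve $X$, which must be finite. For $q=0$, the oper has the exponents $\pm\mu/2$ at $x=0$, so $\tr_1=2\cos\pi\mu$.
\end{proof}

\section{Pairs of theta-polynomials and quasi-polynomials}\label{sec pairs}

\subsection{Scheme of pairs}
In this subsection and the next, we assume that $X_c$ contains no resonant opers. For a pair of functions $f,g$, consider the condition
\begin{equation}\label{jets}
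\text{the $2\times2$ minors of }\begin{bmatrix}f&f'&\dots&f^{(m_s)}\\ g&g'&\dots&g^{(m_s)}\end{bmatrix}\text{ vanish at the $s$-th point, for all $s$.}
\end{equation}

For $q\ne0$, let $Y_c$ be the scheme of ordered pairs $(f,g)$ of theta-polynomials of degree $m$, each taken up to a scalar, with three properties. The Wronskian $\Wr(f,g)$ is an invertible multiple of $\Theta$. Condition \eqref{jets} holds. The operator $\der_u^2-v$ that annihilates $f\Theta^{-1/2}$ and $g\Theta^{-1/2}$ is such that $v$ has the constant term $c$.

For $q=0$, write $c=-\pi^2\mu^2$ with $\mu\notin\Z$. Let $X[\mu]$ be the scheme of pairs of quasi-polynomials $(x^{-\mu/2}f_0(x),\,x^{\mu/2}g_0(x))$, where $f_0,g_0$ are monic of degree $m$, that satisfy \eqref{jets} and
\[
\Wr_x(x^{-\mu/2}f_0,\,x^{\mu/2}g_0)=\frac\mu x\prod_s(x-x_s)^{m_s}.
\]
Put $Y_c=X[\mu]\sqcup X[-\mu]$. We let $f,g$ denote the two quasi-polynomials multiplied by $x^{-m/2}$.

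If all $m_s=1$, then \eqref{jets} follows from the Wronskian equation, and $X[\mu]$ is the fiber of the Wronski map in \cite{STV}. In general \eqref{jets} is needed, because the Wronskian equation allows $f$ and $g$ to have a common zero.

\begin{lem}\label{lem cover}
The map $(f,g)\mapsto\der_u^2-v$ makes $Y_c$ a trivial double cover of $X_c$. The transposition of $f$ and $g$ interchanges the two sheets.
\end{lem}

\begin{proof}
We compare points with values in a finite-dimensional local algebra. Let $(f,g)$ be a point of $Y_c$. One of $f(z_s),g(z_s)$ is invertible; otherwise \eqref{jets} would force the Wronskian at the closed point to vanish to order greater than $m_s$. By \eqref{jets} and the Wronskian equation, the span of $f$ and $g$ has a basis with vanishing orders exactly $0$ and $m_s+1$ at $z_s$. This is the condition that $v$ lies in $\Op_s$. The function $v$ is $\Gamma$-periodic and has no other poles. For $q=0$ it equals $-\pi^2\mu^2$ at $x=0,\infty$. So $v$ is a point of $X_c$.

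Conversely, let $\chi$ be a point of $X_c$. Some $T_\om$ has distinct eigenvalues at the closed point. So $K_\chi$ splits in a unique way into two $\Gamma$-invariant free modules of rank one. For $q\ne0$, their generators are theta-polynomials. For $q=0$, the exponents at $x=0,\infty$ show that the generators are $x^{-m/2\mp\mu/2}$ times monic polynomials of degree $m$. The two orderings of the generators are the two points of $Y_c$ over $\chi$.
\end{proof}

\subsection{Weyl involution and transposition}

\begin{thm}\label{thm pairs}
Suppose that $X_c$ contains no resonant opers. This holds for all but finitely many $c$ if $q\ne0$, and for $c=-\pi^2\mu^2$, $\mu\notin\Z$, if $q=0$. Then there is an isomorphism of $\B$-modules
\[
\psi:\O(Y_c)\to E_c
\]
that carries the transposition of pairs to the Weyl involution. The image of the local algebra at a point $(f,g)$ contains exactly one eigenfunction of $\B$ up to a scalar. This eigenfunction has the same multipliers as $f$.

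For $q=0$, the map $\psi$ restricts to an isomorphism of $\O(X[\mu])$ with the space $E[\mu]$ of \cite{STV}.
\end{thm}

\begin{proof}
Let $\chi\in X_c$. Let $\O_\chi$ be the local algebra of $X_c$ at $\chi$, and let $E_\chi\subset E_c$ be the generalized eigenspace. Let $(f,g)$ and $(g,f)$ be the points of $Y_c$ over $\chi$. Choose $\om$ with $\tr_\om(\chi)\ne\pm2$. Then $\tr_\om=a+a^{-1}$, where $a\in\O_\chi$ is the multiplier of $f$ and $a-a^{-1}$ is invertible. By Lemma \ref{lem tr},
\[
E_\chi=E_f\oplus E_g,\qquad E_f=\ker(T_\om-a),\quad E_g=\ker(T_\om-a^{-1}).
\]

The involution $\sigma$ interchanges the two summands. So $1-\sigma$ and $1+\sigma$ map $E_f$ isomorphically onto $E_\chi\cap E_c^-$ and $E_\chi\cap E^+_c$. By Theorem \ref{thm mod}, we get $E_f\cong\O_\chi$ and $E_f\cong\O_\chi^*$.

Choose a generator $\Psi$ of $E_f$. Send the units of the local algebras of $Y_c$ at $(f,g)$ and $(g,f)$ to $\Psi$ and $\sigma\Psi$. By Lemma \ref{lem cover}, doing this for all $\chi$ defines the required isomorphism $\psi$.

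Since $E_f\cong\O_\chi^*$, the space $E_f$ contains a unique eigenline of $\B$. The group $\Gamma$ acts on that line by a character $b$. Let $b_f$ be the character given by the multipliers of $f$. Lemma \ref{lem tr} gives $b+b^{-1}=b_f+b_f^{-1}$ on $\Gamma$, so $b=b_f^{\pm1}$. Comparing the values at $\om$, we get $b=b_f$.

For $q=0$, the image of $\O(X[\mu])$ is the eigenspace of $T_1$ in $E_c$ with the eigenvalue $e^{\pi\ii\mu}$. It has dimension $N$. It contains $E[\mu]$, which also has dimension $N$, see \cite{FV2} and \cite[Section 3.2]{STV}.
\end{proof}

\subsection{Resonant opers}

\begin{thm}\label{thm res}
Let $q\ne0$ and $\chi\in X$. The space of eigenfunctions of $\B$ with the eigenvalues $\chi$ has dimension $3$ if $\Gamma$ acts on $K_\chi$ by scalars, and dimension $2$ otherwise.
\end{thm}

\begin{proof}
By Theorem \ref{thm mod}, the dimension is $1$ plus the dimension of the socle of $\O_\chi$. Since $X$ is a curve that is flat over $\C$, the dimension of the socle is the Cohen--Macaulay type of $X$ at $\chi$. We compute this type.

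The functions $v\in R$ with the prescribed double poles form an affine space of dimension $n$. We work in its analytic local ring at $\chi$. The ideal of $X$ is $I=(\varphi_1,\dots,\varphi_n)$, where $\varphi_s$ is the coefficient of the logarithm at $z_s$. It has height $n-1$.

The local monodromy at $z_s$ is $(-1)^{m_s}(1+\varphi_s\nu_s)$. Here $\nu_s$ is a nonzero nilpotent matrix whose kernel is the solution vanishing at $z_s$. Let $\mathsf A,\mathsf B\in SL_2$ be the monodromy matrices along the two periods. Their commutator is the product of the local monodromies, so
\begin{equation}\label{rel}
\Delta:=\mathsf A\mathsf B\mathsf A^{-1}\mathsf B^{-1}-1\equiv\sum_s\varphi_s\nu_s\pmod{I^2}.
\end{equation}

We claim that if a nonzero $a\in\slt$ commutes with $\mathsf A(\chi)$ and $\mathsf B(\chi)$, then $\tr(a\nu_s(\chi))\ne0$ for some $s$. Identify $\slt$ with the symmetric square of the space of solutions. Then $a$ is a product $y_1y_2$ of two solutions, and this product is a nonzero elliptic function. The equality $\tr(a\nu_s)=0$ means that $y_1$ or $y_2$ vanishes at $z_s$, and then $y_1y_2$ vanishes at $z_s$. If this happened for all $s$, the elliptic function $y_1y_2$ would have zeros and no poles. This proves the claim.

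Suppose that $\mathsf A(\chi)$ is not scalar. We have $\tr(\mathsf A^{-1}\Delta)=0$ identically. By \eqref{rel} and the claim, some combination of the $\varphi_s$ with an invertible coefficient lies in $I^2$. By Nakayama's lemma, $I$ is generated by $n-1$ elements. So $X$ is a complete intersection at $\chi$, and its type is $1$. If $\mathsf B(\chi)$ is not scalar, use $\tr(\mathsf B\Delta)=0$ instead.

Suppose that $\mathsf A(\chi)$ and $\mathsf B(\chi)$ are scalar. By the claim, the $\nu_s(\chi)$ span $\slt$. Say $\nu_1,\nu_2,\nu_3$ form a basis. By \eqref{rel} and Nakayama's lemma, $I$ is generated by $\varphi_4,\dots,\varphi_n$ and the entries of $\mathsf{AB}-\mathsf{BA}$. These entries generate the ideal of $2\times2$ minors of the $2\times3$ matrix formed by the traceless parts of $\mathsf A$ and $\mathsf B$. All entries of that matrix vanish at $\chi$.

The minors lower the dimension by at most $2$, and $I$ has height $(n-3)+2$. Hence $\varphi_4,\dots,\varphi_n$ is a regular sequence, and the minors generate an ideal of grade $2$ in the quotient by this sequence. The Hilbert--Burch resolution of that ideal \cite[Theorem 20.15]{Ei} is minimal, and its last term has rank $2$. So the type is $2$.
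\end{proof}

\begin{rem}
Scalar monodromy does occur. Let $n=4$, let all $m_s=1$, and let the $z_s$ be the four half-periods. Take the oper with the solutions $(\wp')^{-1/2}$ and $\wp\,(\wp')^{-1/2}$. It has one invariant eigenfunction and two linearly independent anti-invariant ones. For the corresponding $c$, the space $E_c^+$ is not the regular representation of $\O(X_c)$.
\end{rem}

\end{document}
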